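\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\ww}{\omega}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}

\title[The cohomology of a Picard modular fourfold]{The canonical model and the cohomology of the Picard modular fourfold with $W(E_6)$-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Geemen and Koike mapped a moduli space of abelian fourfolds of Weil type to a hypersurface $\cX$ of degree ten in $\PP^5$ and asked for the Hodge numbers $h^{p,0}$ of its desingularizations. We show that $\cX$ is the Satake compactification and that these numbers are $0,0,6,15$ for $p=1,\ldots,4$. We prove that $\cX$ is of general type and we find its canonical model. We determine all Hodge numbers, the plurigenera, the automorphism group and the zeta function of this model.
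\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the moduli space of principally polarized abelian fourfolds with an action of $\ZZ[\ww]$ of signature $(2,2)$ and a level two structure, where $\ww$ is a primitive cube root of unity. Van Geemen and Koike \cite{GK}, building on \cite{vG}, showed that six theta constants map it to a hypersurface $\cX\subset\PP^5$ of degree ten which is invariant under $W(E_6)$. They found the boundary of $\cX$ and the two-dimensional components of its singular locus. They left open whether there are smaller components, and they posed the problem of computing the numbers $h^{p,0}$ of a desingularization.

We first show that the theta map identifies the Satake compactification with $\cX$ and that there are no smaller components (Theorem \ref{iso}). Then we solve their problem (Theorem \ref{hp0}):
$$
h^{1,0}=h^{2,0}=0,\qquad h^{3,0}=6,\qquad h^{4,0}=15 .
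$$

We go on to determine the whole rational cohomology. The fourfold $\cX$ is of general type, and its canonical model is a toroidal compactification $Y$ with quotient singularities (Theorem \ref{ample}). It has $K_Y^4=1075$ and $Aut(Y)=W(E_6)$. Its remaining Hodge numbers are
$$
h^{1,1}=46,\qquad h^{2,1}=h^{3,1}=0,\qquad h^{2,2}=275 ,
$$
and the Hodge conjecture holds for every desingularization of $\cX$ (Theorem \ref{hodge}). Apart from algebraic classes, the Galois representations on the cohomology of $Y$ come from two newforms. One has weight four and level six, the other has weight five and complex multiplication (Theorem \ref{zeta}).

Our method is to compare the two descriptions of $\cX$. The hypersurface provides Lefschetz and vanishing theorems, and the arithmetic quotient provides the local structure and the Euler number. This bounds $h^{2,2}$ by $275$, and we exhibit $275$ independent algebraic classes. The newforms are identified by congruences for the number of points of $Y$ which follow from the action of $W(E_6)$. We use the results of \cite{GK} listed in Section \ref{facts}, some of which were found with Magma. No further machine computation is needed.

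Rings of modular forms of Picard type were studied by Runge \cite{Ru}. For other arithmetic groups acting on the same domain such rings were determined in \cite{DK}, \cite{FS} and \cite{WW}. The three-forms on $Y$ arise from the failure of the Siegel operator to be surjective, a phenomenon which goes back to Weissauer and is studied in general by Ma \cite{Ma}. The closest analogue of our result on the zeta function is the modularity of the Barth--Nieto quintic threefold \cite{HSGS}, where the same form of weight four occurs. We know of no earlier determination of the Hodge numbers or of the Kodaira dimension of $\cX$.

\section{The Picard modular variety}

\subsection{The lattice and the theta constants}\label{setup}
Let $R=\ZZ[\ww]$ and let $\Lambda=R^4$ with the Hermitian form $\langle\;,\,\rangle=\mathrm{diag}(1,1,-1,-1)$. Reduction modulo $2$ maps $U(\Lambda)$ onto the group $U(4,\FF_4)$ of order $77760$. Its kernel $\Gamma$ is the group $C_M(2)$ of \cite{GK}. The group $\overline\Gamma=\Gamma/\{\pm1\}$ acts faithfully on the domain $\cH$ of orthogonal decompositions $\Lambda\otimes_R\CC=V_+\oplus V_-$ into a positive and a negative plane. The tangent space of $\cH$ is $\mathrm{Hom}(V_+,V_-)$. We put $\cA=\Gamma\backslash\cH$ and we write $\overline\cA$ for its Satake compactification.

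As in \cite{GK}, $\cH$ is also the set of matrices $\tau$ in the Siegel space of genus four which are invariant under multiplication by $\ww$ on $\ZZ^4=R^2$. With $Z[x]=\frac12x\tau\,{}^tx$, the second order theta constants are
$$
\theta_\sigma=\sum_{x\in R^2,\ x\equiv\sigma\,(2)}e^{\pi iZ[x]}\qquad(\sigma\in\FF_4^2).
$$
Since $\theta_{\ww\sigma}=\theta_\sigma$, there are six of them: $X_0=\theta_{(0,0)}$, $X_1=\theta_{(0,1)}$, and the four functions $\theta_{(1,*)}$, which we call $X_2,\ldots,X_5$. (Our $X_4,X_5$ are $X_6,X_7$ in \cite{GK}.) They are modular forms of positive weight without common zeros on $\overline\cA$, so they define a finite morphism $\Theta:\overline\cA\to\PP^5$. Its image is $\cX$.

\subsection{The hypersurface $\cX$}\label{facts}
We use the following results from \cite{GK}.

(a) The map $\Theta$ is equivariant for $W=W(E_6)$. The simple subgroup $W^+$ of index two is $PU(4,\FF_4)$. On $\PP^5$ the group $W$ acts by its reflection representation, with rational matrices. The stabilizer of $c_0=(1:0:\cdots:0)$ is $W(D_5)$, acting by permutations and even sign changes of $X_1,\ldots,X_5$.

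(b) Let $S_i$ be the elementary symmetric functions in $X_1^2,\ldots,X_5^2$. The equation of $\cX$ is
\begin{align*}
F={}&S_1S_2^2-3S_1^2S_3+12S_1S_4-48S_5+(2S_1S_3-S_2^2+4S_4)X_0^2+S_3X_0^4\\
&-X_0X_1\cdots X_5\,(16S_2-6S_1^2+4S_1X_0^2+2X_0^4).
\end{align*}
If $I_k$ denotes the basic invariant of $W$ of degree $k$, then modulo $I_2$ the polynomial $F$ is a nonzero multiple of $I_5^2$.

(c) The singular locus of $\cX$ has dimension two. Its two-dimensional components are $120$ quadrics, parametrizing products of two abelian surfaces, and $80$ Hesse planes, parametrizing products of an elliptic curve and an abelian threefold. Each set is one $W$-orbit. The planes are the eigenspaces of the elements of $W$ with characteristic polynomial $(x^2+x+1)^3$.

(d) Let $l_i$ be the line on which only $X_0$ and $X_i$ are nonzero. The orbit of $l_1$ consists of $45$ lines, each contained in one of the quadrics. Their union $B$ is the boundary of $\cX$. They meet only in the $27$ cusps, which form the orbit of $c_0$. Each line contains three cusps. The lines through $c_0$ are $l_1,\ldots,l_5$, and the cusps on $l_1$ are $c_0$ and $(1:\pm1:0:\cdots:0)$.

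Let $l_i'$ be the line on which $X_0=X_i$ and the other four coordinates are equal. The element $M_f$ of \cite{GK} maps $l_1$ to $l_2'$. So the $40$ lines other than the $l_i$ are obtained from the $l_i'$ by even sign changes.

\subsection{Elements of finite order}\label{torsion}
An element $\gamma\neq\pm1$ of finite order in $\Gamma$ is an involution, by Minkowski's lemma. The projections $(1\pm\gamma)/2$ are integral, so $\Lambda$ is the orthogonal sum of the two eigenlattices. There are three cases.
\begin{enumerate}
\item[(i)] The ranks are $1$ and $3$. Then $\pm\gamma$ is the reflection $s_v$ in a vector with $\langle v,v\rangle=\pm1$, and $\cH^\gamma$ is a $2$-ball.
\item[(ii)] Both lattices have signature $(1,1)$. Then $\cH^\gamma$ is a bidisc.
\item[(iii)] Both lattices are definite of rank two. Then $\cH^\gamma$ is a point.
\end{enumerate}
A positive unimodular $R$-lattice of rank two has an orthonormal basis. Indeed its trace form is even of determinant $9$, and so has minimum at most $\sqrt2\cdot9^{1/4}<4$. Thus the points of type (iii) lie on balls of type (i). They form one $U(\Lambda)$-orbit, and the stabilizer $(\mu_6\wr\mathfrak S_2)^2$ has an image of order $324$ modulo $2$. So they form $77760/324=240$ orbits under $\Gamma$.

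\subsection{The boundary components}\label{bdry}
As the trace $R\to\ZZ$ is onto, any basis of a primitive isotropic submodule of rank two extends to a hyperbolic basis of $\Lambda$. Hence $U(\Lambda)$ is transitive on the zero-dimensional and on the one-dimensional boundary components.

Let $N$ be the lattice of Hermitian forms $h$ on $R^2$ with $h(x,x)\in\ZZ$ for all $x$, and let $C\subset N_\RR$ be the cone of positive forms. The coordinate $Z$ identifies $\cH$ with $N_\RR+iC$. The stabilizer in $U(\Lambda)$ of the standard cusp $\mathrm{Im}\,Z\to\infty$ is $GL_2(R)\ltimes N$. Its image modulo $2$ has order $180\cdot16$ and index $27$, so $\overline\cA$ has $27$ cusps. The stabilizer in $\Gamma$ is $G\ltimes2N$, where $G=\ker(GL_2(R)\to GL_2(\FF_4))$.

\section{The toroidal compactification}

\subsection{The fan}\label{fan}
Hyperbolic space $C/\RR_{>0}$ is tessellated by regular ideal tetrahedra, the $GL_2(R)$-translates of the one with vertices
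$$
h_1=|x_1|^2,\quad h_2=|x_2|^2,\quad h_3=|x_1+x_2|^2,\quad h_4=|x_1-\ww x_2|^2
$$
(see \cite{Cr}). The group $PGL_2(R)$ is transitive on vertices, edges, triangles and tetrahedra. The stabilizers of the last three are dihedral of order $12$, $\mathfrak S_3$ and $\mathfrak A_4$. The tessellation is also invariant under complex conjugation. By \cite{AMRT} the cones over its cells define a $W$-equivariant compactification
$$
\pi:\,Y\longrightarrow\overline\cA .
$$
We write $\Delta=Y-\cA$ for the reduced boundary divisor.

\subsection{The fibre over a cusp}\label{cusp}
The vertices of a cell reduce to distinct points of $\PP^1(\FF_4)$. The stabilizer of the cell maps onto the stabilizer of this set of points in $PGL_2(\FF_4)\cong\mathfrak A_5$. So the $G$-orbits of cells correspond to the nonempty proper subsets of a set of five elements. In particular five branches of $\overline\cA-\cA$ pass through a cusp. The fibre of $\pi$ over the cusp has the following strata.

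The cone over an edge is regular, and its stabilizer in $G/\{\pm1\}$ has order two. For $h_1,h_2$ it is generated by $\mathrm{diag}(1,-1)$. The edges give ten copies of the quotient of $(\CC^\times)^2$ by inversion.

The cone over a triangle is regular and has trivial stabilizer. The triangles give ten copies of $\CC^\times$.

A tetrahedron has trivial stabilizer, and $N$ is generated by the $h_i$ and $(h_1+\cdots+h_4)/3$. The tetrahedra give five points, which are singularities of type $\frac13(1,1,1,1)$.

The Euler number of the fibre is therefore $10\cdot2+0+5=25$.

\subsection{The other fibres}\label{kummer}
The standard boundary curve is given by a primitive isotropic vector $u$. The lattice $\Lambda_1=u^\perp/Ru$ is unimodular of signature $(1,1)$. Let $\Gamma_1\subset U(\Lambda_1)$ be its level two group. Write
$$
Z[x]=z'|x_1|^2+2\zeta(\bar x_1x_2)+z|x_2|^2,\qquad \zeta\in\mathrm{Hom}_\ZZ(R,\CC)=\CC^2,
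$$
and put $t=e^{\pi iz'}$. Let $J_z$ be the principally polarized abelian surface with period matrix $zS$, where $S=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$.

The stabilizer of $Ru$ in $\overline\Gamma$ is the semidirect product of $\Gamma_1$ and a Heisenberg group. The centre of the Heisenberg group is generated by $z'\mapsto z'+2$, and the quotient by the centre translates $\zeta$ by the periods of $J_z$. So $(z,\zeta,t)$ is an orbifold chart of $Y$, in which $\Delta$ is $t=0$. The fibre of $\pi$ over $z$ is the quotient of $J_z$ by the stabilizer $\Gamma_{1,z}$.

As in Section \ref{torsion} there are two possibilities. For general $z$ the surface $J_z$ is indecomposable, $\Gamma_{1,z}=\{\pm1\}$, and the fibre is a Kummer surface. At an elliptic point $\Gamma_{1,z}=\{\pm1\}^2$ is generated by the reflections in two orthogonal vectors of norms $1$ and $-1$. Then $J_z$ is a product and the fibre is $\PP^1\times\PP^1$.

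From the series one reads off that, with $q=e^{\pi iz}$,
\begin{equation}\label{fj}
(X_1/X_0)|_{t=0}=2q+O(q^2),\qquad
\theta_{(1,\sigma)}=2t\,\vartheta_\sigma(z,\zeta)+O(t^2),
\end{equation}
where $\vartheta_\sigma=\sum_{y\equiv\sigma\,(2)}e^{\pi iz|y|^2+2\pi i\zeta(y)}$. These are the four second order theta functions of $J_z$, and they have no common zeros. So the ideal of $l_1$ pulls back to $(t)$. Near these fibres $\Theta\circ\pi$ thus lifts to a morphism $\tilde\Theta$ to the blow up of $\PP^5$ in $l_1$. On $t=0$ its second component in $l_1\times\PP^3$ is given by the $\vartheta_\sigma$.

\subsection{Proposition}\label{tor}
The variety $Y$ is projective and has canonical quotient singularities. The divisor $-\Delta$ is $\pi$-ample. It is Cartier outside the $135$ points of type $\frac13(1,1,1,1)$.

\ts
The local group at a point $(z,\zeta,0)$ injects into $\Gamma_{1,z}$. Each of its nontrivial elements acts on the variables $(z,\zeta)$ with two eigenvalues $-1$. Together with Sections \ref{torsion} and \ref{cusp}, this shows that outside the $135$ points the local groups consist of involutions which are not pseudoreflections. By the Reid--Tai criterion these singularities, and those of type $\frac13(1,1,1,1)$, are canonical.

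An invariant local equation of $\Delta$ is provided by \eqref{fj} over the boundary curves, and by $tq$ along the stratum of the edge $h_1,h_2$. Along the strata of the triangles $Y$ is smooth.

By \eqref{fj}, $-\Delta$ is ample on the fibres of Section \ref{kummer}. The second tetrahedron on the triangle $h_1,h_2,h_3$ has vertex $h_4'=|x_1-\bar\ww x_2|^2$, and
$$
h_4+h_4'=h_1+h_2+h_3 .
$$
As $2<3$, the degree of $\Delta$ on the curve of each triangle is negative. So $-\Delta$ is ample on the toric surfaces which cover the fibre over a cusp. Thus $-\Delta$ is $\pi$-ample and $Y$ is projective.
\qed

\subsection{Theorem}\label{iso}
The map $\Theta:\overline\cA\to\cX$ is an isomorphism. The holomorphic functions on $\cH$ which transform under $\Gamma$ like a power of $X_0$ span the graded ring $\CC[X_0,\ldots,X_5]/(F)$. The singular locus of $\cX$ is exactly the union of the $120$ quadrics and the $80$ planes.

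\ts
The hypersurface $\cX$ is normal by \ref{facts}(c), and $\Theta$ is finite. For the first claim it suffices to show that $\Theta$ is birational.

We begin by separating the strata. For a principally polarized abelian variety of dimension $k$, the map to $\PP^{2^k-1}$ given by the second order theta functions embeds the product of the Kummer varieties of its indecomposable factors \cite[Section 4.8]{BL}. So it separates the points of order two. Hence the vector $\theta$ of theta constants has trivial stabilizer in the Heisenberg group $(\ZZ/2)^{2k}\subset PGL_{2^k}$. A boundary point in genus four with this abelian part is $Sp(8,\ZZ)$-equivalent to one with image $\theta\otimes(1,0,\ldots,0)\in\PP^{15}$. The stabilizer of its image in $(\ZZ/2)^8$ thus has order $2^{4-k}$. Therefore $\cA$, the open boundary curves and the cusps, where $k=4,2,0$, have disjoint images.

The $27$ cusps of $\overline\cA$ map onto the $27$ cusps of $\cX$, so $\Theta^{-1}(c_0)$ is one point. The five branches of the boundary at this point are permuted transitively by $GL_2(R)$, so they map to the five lines $l_i$. By \eqref{fj} the branch over $l_1$ has degree one. Thus a general point of $l_1$ has a single preimage, given by a general $z$.

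For such $z$ the map $\tilde\Theta$ embeds the fibre $J_z/\{\pm1\}$ as a quartic in $\PP^3$. If $\zeta$ is not a two-torsion point, then $Y$ is smooth at $(z,\zeta,0)$ and $\tilde\Theta$ is an immersion there by \eqref{fj}. No other point has the same image. As $\tilde\Theta$ is proper over a neighbourhood of that image, it is birational onto the strict transform of $\cX$. Hence $\Theta$ is birational.

The functions in the second claim are the sections of the bundles $\cO(k)$ on $\cX-B$. They extend to $\cX$ by normality, and then they are restrictions of polynomials.

Finally, $\overline\Gamma$ contains no pseudoreflections. So by Section \ref{torsion} the singular locus of $\cA$ is the image of the balls and bidiscs, which has pure dimension two. The boundary is contained in the quadrics.
\qed

\section{Holomorphic forms}

\subsection{The canonical class}\label{can}
From now on we identify $\overline\cA$ with $\cX$. Let $L=\pi^*\cO(1)$ and let $\Delta_l$ be the component of $\Delta$ over the boundary line $l$. We saw that at a general point of $\Delta_l$ the variety $Y$ is the strict transform of $\cX$ in the blow up of $l$, and that it is transversal to the exceptional divisor. So $\cX$ has multiplicity four along $l$, and its general transversal tangent cone is an irreducible quartic. As $l$ has codimension four in $\PP^5$, adjunction gives
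$$
K:=K_Y=4L-\Delta .
$$

\subsection{Proposition}\label{quartics}
The quartics vanishing on $B$ form an irreducible representation of $W$ of dimension $15$. It is spanned by the forms
$$
\sum_{1\le i<j\le5}c_{ij}X_i^2X_j^2\qquad\Bigl(c_{ij}=c_{ji},\quad\sum_{j\neq i}c_{ij}=0\ \mbox{ for all }i\Bigr),
$$
and the ten forms obtained by permuting $X_1,\ldots,X_5$ in
$$
X_1X_2(X_0^2-X_1^2-X_2^2+X_3^2+X_4^2+X_5^2)-2X_0X_3X_4X_5 .
$$

\ts
We decompose the quartics under the group of even sign changes. An eigenvector vanishes on $B$ if and only if it vanishes on all $l_i$ and $l_i'$. Up to permutation there are three characters.

An invariant quartic vanishing on the $l_i$ has the form $\sum c_{ij}X_i^2X_j^2$. The lines $l_i'$ impose the five stated conditions, which leaves dimension five.

A quartic with the character of $X_1$ which vanishes on the $l_i$ has the form $X_0X_1\sum_{j\ge2}c_jX_j^2+cX_2X_3X_4X_5$. The line $l_j'$ with $j\geq2$ forces $c_j=0$, and $l_1'$ forces $c=0$.

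A quartic with the character of $X_1X_2$ has the form $X_1X_2\sum_{j\geq0}c_jX_j^2+cX_0X_3X_4X_5$, and it vanishes on the $l_i$. With $s=c_1+\cdots+c_5$, the lines $l_i'$ impose
$$
c_1=c_2=-c_0,\qquad c_3=c_4=c_5=s,\qquad c_0+s+c=0 .
$$
The solutions are the multiples of the form in the statement. The total dimension is $5+10$.

The ten-dimensional part is irreducible under $W(D_5)$. If the whole space were reducible under $W$, a nonzero summand would be fixed by the sign changes, and hence by the simple group $W^+$. But the only $W^+$-invariant quartic, up to a scalar, is $I_2^2$, and it does not vanish on $B$.
\qed

\subsection{Theorem}\label{hp0}
Every desingularization of $\cX$ has $h^{1,0}=h^{2,0}=0$, $h^{3,0}=6$ and $h^{4,0}=15$. The representations of $W$ on $H^{3,0}$ and on $H^{4,0}$ are irreducible.

\ts
Let $Y'\to Y$ be a resolution. Since $Y$ has rational singularities, the direct image of $\omega_{Y'}$ on $\cX$ is $\pi_*\cO(4L-\Delta)=\cI_B(4)$, where $\cI_B\subset\cO_\cX$ is the ideal of the reduced curve $B$. The higher direct images vanish by the Grauert--Riemenschneider theorem. Thus
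$$
h^{4-i,0}(Y')=h^i(Y',\omega_{Y'})=h^i(\cX,\cI_B(4)).
$$
The five lines through a cusp have independent directions, so there is an exact sequence
$$
0\longrightarrow\bigoplus_l\cO_l(4-3)\longrightarrow\cO_B(4)\longrightarrow\CC^{27}\longrightarrow0 .
$$
It gives $h^0(\cO_B(4))=117$ and $h^1(\cO_B(4))=0$. On the hypersurface $\cX$ we have $h^0(\cO(4))=126$ and $h^i(\cO(4))=0$ for $i=1,2,3$. Therefore $H^2(\cI_B(4))=H^3(\cI_B(4))=0$. Moreover $H^0(\cI_B(4))$ and $H^1(\cI_B(4))$ are the kernel and cokernel of the restriction map $\CC^{126}\to\CC^{117}$. By Proposition \ref{quartics} the kernel is irreducible of dimension $15$, so the cokernel has dimension $6$.

A $W^+$-invariant section of $\cO_B(4)$ is determined by its restriction to $l_1$. This restriction is invariant under the rotation which permutes the three cusps, so it is a multiple of $I_2^2$. Hence the cokernel has no $W^+$-invariants. The smallest degree of a nonlinear irreducible character of $W$ is six, so the cokernel is irreducible.
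\qed

\section{The cohomology of $Y$}

\subsection{Conventions}
Cohomology has rational coefficients. As $Y$ is a projective orbifold, its cohomology is pure and satisfies Poincar\'e duality and the hard Lefschetz theorem. Its numbers $h^{p,0}$ are those of Theorem \ref{hp0}. We put $\kappa_l=L\Delta_l$; this is the class of a general fibre of $\Delta_l\to l$. That fibre is a quartic surface on which $\Delta_l$ restricts to $\cO(-1)$. So
\begin{equation}\label{kap}
\kappa_l\kappa_{l'}=0,\qquad\kappa_l\Delta_{l'}^2=4\delta_{ll'},\qquad L\Delta^3=180 .
\end{equation}

\subsection{Proposition}\label{euler}
The Euler number of $Y$ is $375$.

\ts
By \cite{Br}, $e(\cA)$ is the sum, over the conjugacy classes of elements $\gamma\in\overline\Gamma$ of finite order, of the orbifold Euler numbers of the quotients of $\cH^\gamma$ by the centralizer of $\gamma$. We compute these with the Gauss--Bonnet formula \cite{Ha} and the proportionality theorem \cite{Mu}. For an arithmetic group acting faithfully on a domain of dimension $n$ with compact dual $\check D$, the orbifold Euler number is $(-1)^ne(\check D)\,d/\check d$. Here $d$ is the degree of the ample automorphic line bundle on the Satake compactification, and $\check d$ is the degree of the corresponding ample bundle on $\check D$.

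The compact dual of $\cH$ is the Pl\"ucker quadric, with Euler number $6$. The bundle $L$ corresponds to its hyperplane class, since $4L$ is the canonical automorphic bundle. The compact duals of the balls and bidiscs are planes and quadric surfaces in it. For $\gamma$ of type (i) or (ii), the subgroup of $\overline\Gamma$ fixing $\cH^\gamma$ pointwise is $\langle\gamma\rangle$. So these conjugacy classes correspond to the $80$ planes and the $120$ quadrics, the quotients map birationally onto these surfaces, and there is a factor $\frac12$. The $240$ points of type (iii) have stabilizers of order $8$. Hence
$$
e(\cA)=6\cdot\tfrac{10}2+80\cdot\tfrac32+120\cdot\tfrac42+240\cdot\tfrac18=420 .
$$

By the same formula, a boundary line minus its three cusps has orbifold Euler number $-2$. Its elliptic points have order two, so there are two of them. A Kummer quartic has Euler number $8$. The preimage of such an open line thus has Euler number $-3\cdot8+2\cdot4=-16$, and
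$$
e(Y)=420-45\cdot16+27\cdot25=375 .
$$
\qed

\subsection{A Kuga variety}\label{kuga}
Let $\Delta_l^\circ$ be the part of $\Delta_l$ which does not lie over the cusps. The subgroup $\Gamma'=\Gamma_1(3)\cap\Gamma(2)$ of $SL_2(\ZZ)$ is torsion free. As $\pm\Gamma'$ is conjugate to $\Gamma_0(12)$, its open modular curve $U$ has genus zero. Let $\cE^2\to U$ be the fibre square of the universal elliptic curve. We embed $\Gamma'$ in $\Gamma_1\subset Sp(4,\ZZ)$ by
$$
\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto\begin{pmatrix}aI&bS\\cS^{-1}&dI\end{pmatrix}.
$$
The isogenies $(\CC/(\ZZ+z\ZZ))^2\to J_z$, $\zeta\mapsto\zeta S$, then induce a finite surjective morphism $\cE^2\to\Delta_l^\circ$.

\subsection{Proposition}\label{h23}
\begin{enumerate}
\item The classes $L$ and $\Delta_l$ form a basis of $H^2(Y)$.
\item The map $H^3(Y)\to\bigoplus_lH^3(\cE^2)$ is injective. Its image lies in a sum of copies of the parabolic cohomology attached to $S_4(\Gamma_0(12))$. In particular $h^{2,1}(Y)=0$ and $b_3(Y)=12$.
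\end{enumerate}

\ts
(1) The classes are independent by \eqref{kap} and $L^4\neq0$. Let $\xi\in H^2(Y)$. Its pull back to a general $J_z$ is invariant under $\Gamma_1$. With $V=\Lambda_1\otimes_R\CC$ we have
$$
H^2(J_z,\CC)\cong\mathrm{End}(V)\oplus\det V\oplus\det V^* .
$$
The group $\Gamma_1$ contains a reflection and a Zariski dense subgroup of $SL(V)$. So the invariants have dimension one, and they are spanned by the class of $\Delta_l$. After subtracting multiples of the $\Delta_l$, we may assume that $\xi$ vanishes on the general fibre over each line.

Let $T\subset\cX$ be a general hyperplane section. The map $\pi^{-1}(T)\to T$ contracts $45$ such fibres, so the restriction of $\xi$ comes from $H^2(T)$. As $T$ is a hypersurface in $\PP^4$, this group is spanned by the hyperplane class. After subtracting a multiple of $L$, the class $\xi$ comes from $H^2_c(Y-\pi^{-1}(T))$, which is dual to $H^6(Y-\pi^{-1}(T))$.

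The sheaves $R^j\pi_*\QQ$ are supported on the curve $B$ for $j>0$, and they vanish for $j>4$. Since $\cX-T$ is affine, the Leray spectral sequence and Artin's vanishing theorem show that this $H^6$ is zero. Thus $\xi=0$.

(2) By the Lefschetz theorem $H^3(\cX)=0$. The Mayer--Vietoris sequence of $\pi$ shows that $H^3(Y)$ injects into $H^3(\Delta)$. As $H^3(Y)$ is pure, it injects into $\bigoplus H^3(\Delta_l)$ \cite[8.2.5]{De}.

The vertices of a cell are inequivalent under $G$, so $\Delta_l$ is again a projective orbifold. The kernel of $H^3(\Delta_l)\to H^3(\Delta_l^\circ)$ has weight three and is a quotient of a Tate twist of $H_3(\Delta_l-\Delta_l^\circ)$. The last group has only even weights, because the strata are quotients of tori. So the kernel is zero. Next, $H^3(\Delta_l^\circ)$ injects into $H^3(\cE^2)$, as the map is finite and onto an orbifold.

Let $\mathbb V$ be the rank two local system of the universal elliptic curve. It has no invariants and $U$ is affine, so
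$$
H^3(\cE^2)=H^1(U,\mathrm{Sym}^2\mathbb V)\oplus H^1(U,\QQ(-1))^3 .
$$
The second summand has weight four, since $U$ is rational. The weight three part of the first summand is the parabolic cohomology, which has type $(3,0)+(0,3)$ by Eichler--Shimura. Now use $h^{3,0}=6$.
\qed

\subsection{The Hesse planes}\label{hesse}
A Hesse plane is the closure of the image of the fixed ball of a reflection $s_v$, and it determines the conjugacy class of $s_v$ in $\Gamma$. We label it by the sign $\langle v,v\rangle$ and by the point $a\in\PP(\Lambda/2\Lambda)$ defined by $v$. There are $40$ non-isotropic points, and all $80$ labels occur by Witt's theorem. So we may denote the strict transforms of the planes in $Y$ by $P_a^\pm$.

The planes are defined over $\QQ(\ww)$ and have no real points. Hence they miss the cusps and meet $B$ in finitely many points, so $P_a^\pm\kappa_l=0$. The reflection of order three in $a$ defines an element of $W$ which fixes both planes with label $a$ pointwise. These planes are therefore its two eigenspaces, and complex conjugation interchanges $P_a^+$ and $P_a^-$.

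\subsection{Proposition}\label{planes}
We have $P_a^+P_b^-=0$ for all $a,b$. The numbers $P_a^+P_b^+$ and $P_a^-P_b^-$ equal $2$ if $a=b$, they equal $\frac12$ if $a\perp b$, and they vanish otherwise. The intersection matrix of the $40$ planes with a given sign has rank $25$.

\ts
In an orbifold chart the branches of these surfaces are the fixed loci of the reflections $s_v$ in the local group. If two branches meet in the interior, the reflections $s_v,s_w$ commute, so $v\perp w$. If they meet at a point $(z,\zeta,0)$, then $v,w\in u^\perp$ and $s_v,s_w$ map to the two reflections in $\Gamma_{1,z}$. Again $v\perp w$, and now the norms have opposite signs. Thus each surface is smooth in every chart, and two distinct ones can meet only if $a\perp b$.

Suppose that $a\perp b$ and that the signs are equal. By Witt's theorem $a,b$ lift to orthogonal vectors of this sign, so the surfaces meet. They meet only in $\cA$, transversally in the charts, at points of type (iii). As they are planes, there is exactly one such point. Its local group has order $8$, and each surface has a generic stabilizer of order $2$. So the intersection number is $2\cdot2/8$.

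Suppose that the signs are opposite. Then the branches meet cleanly along curves, and we use the excess intersection formula. The excess line bundle is the part of the orbifold tangent bundle on which $s_v$ and $s_w$ both act as $-1$. The fixed locus of $s_vs_w$ is the product of the discs of $Rv+Rw$ and of its orthogonal complement, and the curve is a fibre of the first projection. So the dual of the excess bundle is generated by $dz$, where $z$ is a coordinate on the first disc. This remains true at a boundary point of the curve, because there $Rv+Rw=\Lambda_1$ and $z$ is the coordinate of Section \ref{kummer}. As $dz$ is invariant up to sign, the excess bundle has degree zero. Hence $P_a^+P_b^-=0$.

By \ref{facts}(b), the zero set of $I_2,I_8$ on $\cX$ is $I_2=I_5=I_8=0$. This is a complete intersection of degree $80$. It contains the $80$ planes, since $3$ does not divide $2$, $5$ or $8$, so it is their union. On $Y$ the zero set consists of the $P_a^\pm$ and finitely many fibres as in Section \ref{kummer}. By symmetry and comparison of degrees, $16L^2=2\sum P_a^\pm$ modulo the classes $\kappa_l$. Each $a$ is orthogonal to $12$ points $b$. Intersecting with $P_a^\pm$ gives $(P_a^\pm)^2+12\cdot\frac12=8$.

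The intersection matrix is thus $\frac12(A+4)$, where $A$ is the adjacency matrix of the orthogonality graph. This graph is strongly regular with parameters $(40,12,2,4)$. So $A$ has eigenvalues $12,2,-4$ with multiplicities $1,24,15$, and the rank is $25$.
\qed

\subsection{Theorem}\label{hodge}
The Hodge numbers $h^{p,q}(Y)$ with $p+q\le4$ are
$$
\begin{array}{ccccccccc}
&&&&1&&&&\\
&&&0&&0&&&\\
&&0&&46&&0&&\\
&6&&0&&0&&6&\\
15&&0&&275&&0&&15
\end{array}
$$
The space $H^{2,2}(Y)$ is spanned by products of divisor classes and by the Hesse planes. The Hodge conjecture holds for every smooth projective variety birational to $\cX$.

\ts
By Theorem \ref{hp0} and Propositions \ref{euler} and \ref{h23}, the first four rows are correct and $b_4=375-2(1+46-12)=305$. So $h^{2,2}+2h^{3,1}=275$. It suffices to show that the intersection form has rank at least $275$ on the stated classes.

By \eqref{kap}, the $\kappa_l$ span an isotropic subspace of dimension $45$, which pairs perfectly with the span of the $\Delta_l^2$. These classes contribute $90$ to the rank, in addition to the rank of the form on any family of classes orthogonal to all $\kappa_l$.

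Let $\Delta_1,\ldots,\Delta_5$ be the divisors over the lines through a cusp. The ten classes $\Delta_i\Delta_j$, $i<j$, are supported over that cusp. So they are orthogonal to the $\kappa_l$, to the planes, and to the analogous classes for other cusps. Their intersection matrix is $\mathfrak S_5$-invariant, and it is nonzero since $\Delta_1\Delta_2\Delta_3\Delta_4=\frac13$. The fibre of $\Delta_i$ over the cusp is a multiple of $\sum_{j\ne i}\Delta_i\Delta_j$, so these five sums lie in its kernel. The quotient of the permutation representation on pairs by these sums is irreducible of dimension five. Hence the matrix has rank five.

With Proposition \ref{planes} we obtain the rank $90+27\cdot5+2\cdot25=275$.

For the last claim only $H^4$ needs an argument, and it suffices to treat resolutions $\rho:Y'\to Y$. Let $\xi\in H^4(Y')$ be a Hodge class. Then $\rho_*\xi$ is the class of an algebraic cycle. After subtracting its strict transform, $\xi$ vanishes on a dense Zariski open set. So $\xi$ is the Gysin image of a Hodge class in $H^2$ of a desingularized divisor \cite[8.2.8]{De}, and it is algebraic by the Lefschetz theorem on $(1,1)$-classes.
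\qed

\section{The canonical model}

\subsection{Products of roots}\label{coble}
We regard roots as linear forms on $\PP^5$. For any choice of simple roots of $E_6$, the roots of height divisible by three form a subsystem $\Phi$ of type $3A_2$. Let $Q_\Phi$ be the product of its nine positive roots. These polynomials are known from the theory of Coble's covariants of cubic surfaces, see \cite{CGL}.

Exactly three factors of $Q_\Phi$ vanish on each boundary line. It suffices to check this for $l_1$, where the vanishing roots are the $\pm X_i\pm X_j$ with $2\le i<j\le5$. On these roots the height modulo $3$ is given by $X_i\mapsto a_i$, for some $a_i\in\FF_3$. If $k$ of the four $a_i$ are nonzero, the roots in the kernel form a system of type $A_{k-1}+D_{4-k}$. As $\Phi$ contains no $A_3$, we have $k=2$ or $k=3$, and in both cases there are three positive roots.

Thus $Q_\Phi$ defines a section of $9L-3\Delta$.

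\subsection{Theorem}\label{ample}
The divisor $3L-\Delta$ is nef and $K$ is ample. So $\cX$ is of general type and $Y$ is its canonical model.

\ts
By Proposition \ref{tor}, $mL-\Delta$ is ample for large $m$ and $Y$ has canonical singularities. Since $K=4L-\Delta$, it suffices to prove the first claim. Let $\Sigma\subset Y$ be an irreducible curve. We may assume that $\pi$ does not contract it. Let $y$ be a general point of $\Sigma$. If $y\notin\Delta$ we put $x=\pi(y)$. If $y\in\Delta_l$, then $\tilde\Theta(y)$ determines a plane containing $l$, and we let $x$ be a general point of that plane.

The roots vanishing at $x$ form a parabolic subsystem, and we choose simple roots of $E_6$ for which it is standard. Suppose it contains no $A_3$. Then its positive roots have height $1$ or $2$, so $Q_\Phi(x)\neq0$. If $y\in\Delta_l$, the three factors vanishing on $l$ are then local equations of $\Delta$ at $y$, and the other six are units. So in either case the section of $9L-3\Delta$ is nonzero at $y$, and $(3L-\Delta)\Sigma\ge0$.

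All subsystems of type $A_3$ are conjugate. In the remaining case we may therefore assume that $x$ lies in the plane $\Pi$ defined by $X_3=X_4=X_5=0$. We have $B\cap\Pi=l_1\cup l_2$ and
$$
F|_\Pi=X_1^4X_2^4\,(X_1^2+X_2^2-X_0^2).
$$
The conic meets $B$ only in four cusps. Away from the cusps $F|_\Pi$ vanishes to order exactly four on $l_1$ and $l_2$, so $\Pi$ does not lie in the tangent cone of $\cX$ there. This excludes $y\in\Delta$. Hence $\pi(\Sigma)$ is the conic.

By symmetry it is enough to consider the cusp $(1:1:0:0:0:0)$. The lines through it are $l_1$ and the lines $X_0=X_1$, $(X_2,\ldots,X_5)\in\CC\epsilon$, for the four orthogonal vectors
$$
\epsilon=(1,1,1,1),\ (1,1,-1,-1),\ (1,-1,1,-1),\ (1,-1,-1,1).
$$
The product of the four linear forms $\epsilon\cdot(X_2,\ldots,X_5)$ vanishes to order at least three on each of these five lines. On the conic it equals $X_2^4$, which has a zero of order four at the cusp. So this cusp contributes at most $4/3$ to $\Delta\Sigma$. Therefore $\Delta\Sigma\le16/3<6=3L\Sigma$.
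\qed

\subsection{Proposition}\label{pluri}
We have $K^4=1075$. For $m\ge2$, and with $n=m(m-1)/2$, the plurigenera of $\cX$ are
$$
P_m=\frac{1075\,n^2+935\,n}6+\begin{cases}25&\mbox{if }m\equiv2\bmod3,\\10&\mbox{otherwise.}\end{cases}
$$

\ts
By Kawamata--Viehweg vanishing, $P_m=\chi(mK)$ for $m\ge2$, and $R^i\pi_*\cO(mK)=0$ for $i,m\ge1$. The divisor $K$ is Cartier outside finitely many points of index three. By the Riemann--Roch theorem for orbifolds \cite{Ka}, $\chi(mK)$ is the sum of a polynomial with leading term $K^4m^4/24$ and a function of period three. By Serre duality it is invariant under $m\mapsto1-m$. So
$$
\chi(mK)=\tfrac16K^4n^2+\alpha n+\beta+\delta_m ,
$$
where $\delta_m$ is a constant $\delta$ if $m\equiv2\bmod3$ and is zero otherwise. We find the four unknowns from the values at $m=1,\ldots,4$.

Let $\cI_l\subset\cO_{\PP^5}$ be the ideal of $l$. The tangent cone along $l$ is an irreducible quartic, so for $m\le4$ we have $\pi_*\cO(-m\Delta)=(\bigcap_l\cI_l^m)/(F)$. Hence
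$$
\chi(mK)=\chi(\cO_\cX(4m))-45\lambda_m+27\mu_m .
$$
Here $\lambda_m=\chi((\cO_{\PP^5}/\cI_l^m)(4m))=\sum_{k<m}\binom{k+3}3(4m-k+1)$, and $\mu_m$ is the length at $c_0$ of the cokernel of $\cO_{\PP^5}\to\bigoplus_i\cO_{\PP^5}/\cI_{l_i}^m$. A monomial $X_1^{a_1}\cdots X_5^{a_5}$ for which $|a|-a_i<m$ holds for exactly $r\geq1$ indices $i$ contributes $r-1$ to $\mu_m$. Counting by degree gives the following table.
$$
\begin{array}{c|c|c|l|c}
m&\chi(\cO_\cX(4m))&\lambda_m&\mu_m&\chi(mK)\\ \hline
1&127&5&4&10\\
2&1287&41&24+10=34&360\\
3&6167&171&84+40+10=134&2090\\
4&19887&511&224+105+50+10=389&7395
\end{array}
$$
Solving, we get $K^4=1075$, $\alpha=935/6$, $\beta=10$ and $\delta=15$.
\qed

\subsection{Proposition}\label{bir}
The group of birational automorphisms of $\cX$ is $W(E_6)$.

\ts
By Theorem \ref{ample} this group is $Aut(Y)$. It preserves the sum $\Xi$ of the two-dimensional components of $Sing(Y)$. These are the strict transforms of the quadrics and the planes, so $\Xi L^2=320$. The cycle $\Xi$ meets a general Kummer fibre once in each node, so $\Xi\kappa_l=16$. Thus $\Xi KL=4\cdot320-45\cdot16=560$, whereas $K^3L=640-180=460$.

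By hard Lefschetz, $\Xi K=\xi K^2$ for a unique $\xi\in H^2(Y)$, which is invariant under $Aut(Y)$. Being $W$-invariant, $\xi$ is a combination of $L$ and $K$. If it were a multiple of $K$, we would have $\Xi K^2=560\cdot1075/460$. This number has denominator $23$, which is impossible as $3K$ is Cartier. So the class of $L$ is invariant.

Every automorphism of $Y$ therefore descends to $\cX$ and preserves $B$. It is linear, because $Pic(\cX)=\ZZ\cdot\cO(1)$ by the Grothendieck--Lefschetz theorem. The cusps and boundary lines have the incidence relations of the lines and tritangent planes of a cubic surface, and the symmetry group of that configuration is $W$. Finally, a projective transformation fixing all cusps fixes $l_1,\ldots,l_5$ pointwise, so it is the identity.
\qed

\section{The zeta function}

\subsection{Two newforms}\label{forms}
As $Y$ is the canonical model of $\cX$, it is defined over $\QQ$, and so are $\pi$ and the action of $W$. Let $\psi$ be the quadratic character of $\QQ(\ww)$. We now put $q=e^{2\pi iz}$ and consider the newforms
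\begin{align*}
f&=\bigl(\eta(z)\eta(2z)\eta(3z)\eta(6z)\bigr)^2=\sum a_nq^n=q-2q^2-3q^3+4q^4+\cdots,\\
g&=\tfrac12\sum_{x,y\in\ZZ}(x+y\sqrt{-3})^4q^{x^2+3y^2}=\sum b_nq^n=q+9q^3-94q^7+\cdots,
\end{align*}
which lie in $S_4(\Gamma_0(6))$ and $S_5(\Gamma_0(12),\psi)$. We write $\rho_f,\rho_g$ for their $\ell$-adic representations, on which the geometric Frobenius has traces $a_p,b_p$. The space $S_4(\Gamma_0(12))$ is spanned by $f(z)$, $f(2z)$ and the newform $f'=q+3q^3-18q^5+8q^7+\cdots$.

Let $E=\frac1{240}+\sum\sigma_3(n)q^n$. Then
$$
E(z)+4E(2z)-E(3z)-4E(6z)=q+13q^2+27q^3+109q^4+\cdots
$$
agrees with $f$ modulo $15$ up to the Sturm bound, which is $4$. Therefore
\begin{equation}\label{eis}
a_p\equiv1+p^3\pmod{15}\qquad(p\geq5).
\end{equation}

\subsection{Proposition}\label{congr}
For almost all primes $p$, the number $N_p=\#Y(\FF_p)$ is odd and divisible by $5$. If moreover $p\equiv1\bmod3$, then $N_p\equiv6\bmod9$.

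\ts
For almost all $p$, the fixed loci of the subgroups of $W$ commute with reduction modulo $p$. So we may determine them over $\CC$.

A cyclic permutation of $X_1,\ldots,X_5$ fixes the line $X_1=\cdots=X_5$ and four further points. On the line $F=2X_1^5(X_1-X_0)^5$, and at the four points $F=-48S_5\neq0$. So its only fixed points on $\cX$ are two cusps. It permutes the five lines through each of them cyclically, and hence preserves no stratum of Section \ref{cusp}. Thus it acts freely on $Y$, and $5$ divides $N_p$.

Next consider the $2$-group generated by the even sign changes and a cyclic permutation of $X_2,\ldots,X_5$. Its fixed points in $\PP^5$ are $c_0$ and $(0:1:0:0:0:0)\in l_1$. The fibre over the second point maps equivariantly to the $\PP^3$ with coordinates $X_2,\ldots,X_5$, where there is no fixed point. Over $c_0$ the only invariant stratum is the point $\Delta_{l_2}\cap\cdots\cap\Delta_{l_5}$, which is rational. So $N_p$ is odd.

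Finally we look for the $W$-orbits in $Y$ whose length is not divisible by $9$. They lie in $\cA$, since $9$ divides $27$ and $45$. A point of such an orbit is fixed by a subgroup of index at most three in a Sylow subgroup $(\ZZ/3)^3\rtimes\ZZ/3$. So it is fixed by the commutator subgroup, which consists of the triples with sum zero. The group $(\ZZ/3)^3$ rotates the three planes of a subsystem $3A_2$, and the commutator subgroup acts on their six isotropic lines by distinct characters. Hence the point is an isotropic line in the span of a subsystem $A_2$. There are $120\cdot2$ such points and they form one orbit. They lie on Hesse planes and are defined over $\QQ(\ww)$. So $N_p\equiv240\equiv6\bmod9$ if $p\equiv1\bmod3$.
\qed

\subsection{Theorem}\label{zeta}
As representations of $Gal(\overline\QQ/\QQ)$, the $\ell$-adic cohomology groups of $Y$ are
$$
H^2\cong\QQ_\ell(-1)^{46},\qquad H^3\cong\rho_f^{\oplus6},\qquad
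H^4\cong\QQ_\ell(-2)^{250}\oplus\psi(-2)^{\oplus25}\oplus\rho_g^{\oplus15},
$$
and $H^{8-i}\cong H^i(i-4)$. In particular, for almost all primes $p$,
$$
\#Y(\FF_p)=1+46p+(250+25\psi(p))p^2+46p^3+p^4-6(1+p)a_p+15b_p .
$$

\ts
The divisors $L,\Delta_l$ are defined over $\QQ$. By the proof of Theorem \ref{hodge}, the classes $\kappa_l$ and $\Delta_l\Delta_{l'}$, including $l=l'$, span a subspace of dimension $225$ in the algebraic part of $H^4$. The quotient is the direct sum of two spaces of dimension $25$, spanned by the $P_a^+$ and by the $P_a^-$. These are interchanged by conjugation (Section \ref{hesse}). This gives the algebraic summands.

All irreducible representations of $W$ are defined over $\QQ$ and are orthogonal. By Theorems \ref{hp0} and \ref{hodge} we can thus write $H^3=V_6\otimes M_3$, and the orthogonal complement of the algebraic classes in $H^4$ as $V_{15}\otimes M_4$. Here $V_6,V_{15}$ are irreducible representations of $W$ and $M_3,M_4$ are Galois representations of dimension two. The pairings $(x,y)\mapsto Kxy$ and $(x,y)\mapsto xy$ give $M_3$ an alternating form with values in $\QQ_\ell(-3)$, and $M_4$ a symmetric form with values in $\QQ_\ell(-4)$. Both are nondegenerate. Let $\alpha_p,\beta_p$ be the traces of Frobenius on $M_3,M_4$. For almost all $p$,
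\begin{equation}\label{count}
N_p=1+46p+(250+25\psi(p))p^2+46p^3+p^4-6(1+p)\alpha_p+15\beta_p .
\end{equation}

We first identify $M_3$. The forms $f,f'$ have no complex multiplication, as $3$ divides their levels exactly once. So their representations are absolutely irreducible on every open subgroup \cite{Ri}. The maps of Proposition \ref{h23}(2) are defined over a finitely generated field. Hence $M_3$ agrees with $\rho_h$ on an open subgroup, where $h=f$ or $h=f'$. By Schur's lemma $M_3\cong\rho_h\otimes\varepsilon$ for a character $\varepsilon$, and comparing determinants gives $\varepsilon^2=1$.

Modulo $5$, Proposition \ref{congr} and \eqref{count} give $(1+p)(1+p^3-\alpha_p)\equiv0$. So
$$
\varepsilon(p)a_p(h)\equiv1+p^3\not\equiv0\pmod5
$$
for almost all $p\not\equiv-1\bmod5$. Chebotarev's theorem, applied to the class of the Frobenius at $7$, gives infinitely many $p$ with $p\equiv7$ and $a_p(f')\equiv8$ modulo $5$. As $\pm8\not\equiv1+7^3$, this excludes $h=f'$. Now \eqref{eis} shows that $\varepsilon(p)=1$ on a set of primes of density $3/4$. Hence $\varepsilon=1$ and $M_3\cong\rho_f$. It follows from \eqref{count} that the algebraic integer $\beta_p$ lies in $\ZZ$.

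For $M_4$ we begin with an argument of Livn\'e \cite{Li}. The image of the Galois group on $M_4(2)$ lies in $O(2)$. So over a field $k$ of degree at most two, $M_4\otimes\overline\QQ_\ell$ is a sum of two characters. They are Hodge--Tate, so they come from algebraic Hecke characters \cite[Chapter III]{Se}. These have weight four, but their Hodge--Tate weights are $0$ and $4$ rather than $2$. Thus $k$ is imaginary quadratic, and $M_4$ is induced from a Hecke character of infinity type $z^4$. In particular $\beta_p=0$ for almost all $p$ inert in $k$.

Let $p\equiv1\bmod3$ be large. Then $1+46p+275p^2+46p^3+p^4\equiv0\bmod9$, and $a_p\equiv2\bmod3$ by \eqref{eis}. Proposition \ref{congr} and \eqref{count} give $6\equiv-24+15\beta_p\bmod9$, that is,
$$
\beta_p\equiv2\pmod3 .
$$
So almost all such $p$ split in $k$, and $k=\QQ(\ww)$. Modulo $2$ the same results show that $\beta_p$ is even.

Write $p=\varpi\bar\varpi$ with $\varpi=x+y\sqrt{-3}$ and $x,y\in\ZZ$. The eigenvalues of Frobenius on $M_4$ are $\nu\varpi^4$ and its conjugate, for a root of unity $\nu$. The number $\nu\varpi^4$ is a root of $T^2-\beta_pT+p^4\in\ZZ[T]$, and a power of it generates $k$. So $\nu\in k$. We have $\varpi^4\equiv1$ modulo $2$ and modulo $\sqrt{-3}$ in $R$. The trace $\beta_p$ is even, which forces $\nu=\pm1$, and $\beta_p\equiv2\bmod3$ then forces $\nu=1$. Thus $\beta_p=b_p$ for almost all $p$. As $\rho_g$ is irreducible, $M_4\cong\rho_g$.
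\qed

\subsection{Remark}
The representation $\rho_g(2)$ has no invariants under an open subgroup of the Galois group, since its Hodge--Tate weights are nonzero. So Theorems \ref{hodge} and \ref{zeta} also prove the Tate conjecture for $Y$ over every number field.

\begin{thebibliography}{HSGS}

\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, {\it Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.

\bibitem[BL]{BL} C. Birkenhake, H. Lange, {\it Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[Br]{Br} K. S. Brown, {\it Complete Euler characteristics and fixed-point theory}, J. Pure Appl. Algebra {\bf 24} (1982).

\bibitem[CGL]{CGL} E. Colombo, B. van Geemen, E. Looijenga, {\it Del Pezzo moduli via root systems}, arXiv:math/0702442.

\bibitem[Cr]{Cr} J. E. Cremona, {\it Hyperbolic tessellations, modular symbols, and elliptic curves over complex quadratic fields}, Compositio Math. {\bf 51} (1984).

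\bibitem[De]{De} P. Deligne, {\it Th\'eorie de Hodge III}, Publ. Math. IH\'ES {\bf 44} (1974).

\bibitem[DK]{DK} T. Dern, A. Krieg, {\it Graded rings of Hermitian modular forms of degree 2}, Manuscripta Math. {\bf 110} (2003).

\bibitem[FS]{FS} E. Freitag, R. Salvati Manni, {\it Hermitian modular forms and the Burkhardt quartic}, Manuscripta Math. {\bf 119} (2006).

\bibitem[vG]{vG} B. van Geemen, {\it Projective models of Picard modular varieties}, in: Classification of irregular varieties, Lecture Notes in Math. 1515, Springer, 1992.

\bibitem[GK]{GK} B. van Geemen, K. Koike, {\it A Picard modular fourfold and the Weyl group $W(E_6)$}, arXiv:1309.0963.

\bibitem[Ha]{Ha} G. Harder, {\it A Gauss--Bonnet formula for discrete arithmetically defined groups}, Ann. Sci. \'Ecole Norm. Sup. {\bf 4} (1971).

\bibitem[HSGS]{HSGS} K. Hulek, J. Spandaw, B. van Geemen, D. van Straten, {\it The modularity of the Barth--Nieto quintic and its relatives}, arXiv:math/0010049.

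\bibitem[Ka]{Ka} T. Kawasaki, {\it The Riemann--Roch theorem for complex V-manifolds}, Osaka J. Math. {\bf 16} (1979).

\bibitem[Li]{Li} R. Livn\'e, {\it Motivic orthogonal two-dimensional representations of $Gal(\overline\QQ/\QQ)$}, Israel J. Math. {\bf 92} (1995).

\bibitem[Ma]{Ma} S. Ma, {\it Mixed Hodge structures and Siegel operators}, arXiv:2305.10979.

\bibitem[Mu]{Mu} D. Mumford, {\it Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. {\bf 42} (1977).

\bibitem[Ri]{Ri} K. Ribet, {\it Galois representations attached to eigenforms with Nebentypus}, in: Lecture Notes in Math. 601, Springer, 1977.

\bibitem[Ru]{Ru} B. Runge, {\it On Picard modular forms}, Math. Nachr. {\bf 184} (1997).

\bibitem[Se]{Se} J.-P. Serre, {\it Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[WW]{WW} H. Wang, B. Williams, {\it Simple lattices and free algebras of modular forms}, arXiv:2009.13343.

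\end{thebibliography}

\end{document}
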